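\documentclass[a4paper,10pt,fleqn]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{\bf Example}
\newtheorem{remark}[theorem]{\bf Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\DP}{\negthinspace : \negthinspace}

\numberwithin{equation}{section}

\begin{document}

\title[On the tameness of strongly primary monoids and domains]{On the tameness of strongly primary monoids and domains: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Strongly primary domains include all one-dimensional local Mori domains. Geroldinger and Roitman proved that they are locally tame, and they characterized global tameness for these domains and for strongly primary monoids with non-empty conductor. We give a short, self-contained proof of their theorem. If minimal factorization lengths are unbounded, then for each non-unit $c$ there is a square $d^2$ that is not a product of two non-multiples of $c$. An induction on divisors of $d^2$ shows that the complete integral closure is a primary valuation monoid, with no hypothesis on the conductor. In a domain, the identity $d^2-a^2=(d-a)(d+a)$ shows that $c^2d^2$ lies in the conductor.
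\end{abstract}

\maketitle

\section{Introduction} \label{1}

Tameness is one of the basic finiteness conditions of factorization theory (\cite{Ge-HK06}). An atomic domain $R$ is locally tame if each atom $u$ can be brought into any factorization of any multiple of $u$ by exchanging a bounded number of atoms. It is globally tame if the bound can be chosen independently of $u$. For the one-dimensional local domains considered here, both properties are governed by the invariant $\Lambda(R)$, the supremum of the lengths of shortest factorizations.

Under additional hypotheses, local tameness of one-dimensional local Mori domains was obtained by Hassler \cite[Theorem 3.5]{Ha02} and by Geroldinger, Hassler, and Lettl \cite[Theorem 3.5]{Ge-Ha-Le07}. The general case is Problem 38 in \cite{C-F-F-G14}. Geroldinger and Roitman settled it for all strongly primary domains \cite[Theorems 3.8 and 3.9]{Ge-Ro20}. Their main theorem characterizes global tameness in eight ways, one of which is $\Lambda(R)=\infty$, and local tameness follows at once. Later work quotes the result from their paper (\cite{Ba-Ge-Re21, Ge-Go-Tr21, Ge-Zh20}), and we know of no other proof.

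The difficulty lies in two consequences of $\Lambda(R)=\infty$: the complete integral closure $\widehat R$ is a valuation domain, and the conductor $(R \DP \widehat R)$ is non-zero. In this note we derive each of them in a few lines from one observation on squares (Lemma \ref{square}). The two arguments (Propositions \ref{valuation} and \ref{conductor}) are independent of each other, and they use nothing about $\widehat R$ beyond its definition. The first is valid for all strongly primary monoids, whereas \cite[Lemma 3.6.3]{Ge-Ro20} requires a non-empty conductor. The second uses addition, as it must, since there are strongly primary monoids that are not locally tame (\cite[Proposition 3.7 and Example 3.8]{Ge-Ha-Le07}).

Theorems \ref{main} and \ref{tame} are the results of Geroldinger and Roitman in full, for monoids and for domains, with one misprint corrected (Example \ref{misprint}). Their proofs use no result from the literature. Remark \ref{compare} records which ideas are taken from earlier work and which steps have been eliminated.

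\section{Background on strongly primary monoids} \label{2}

Everything in this section is standard (see \cite{Ge-HK06, Ge-Ro20}), and proofs are included for completeness. We write $\N=\{1,2,\ldots\}$ and $\N_0=\N\cup\{0\}$. Monoids are commutative and cancellative.

\smallskip
\noindent
{\bf Monoids and domains.} Let $H$ be a monoid with quotient group $\mathsf q(H)$, set of non-units $\mathfrak m$, and set of atoms $\mathcal A(H)$. Divisibility always refers to $H$, and products of subsets are formed elementwise. The {\it complete integral closure} and the {\it conductor} of $H$ are
\begin{align*}
\widehat H &= \{x\in\mathsf q(H) \mid \text{there is an $e\in H$ with $ex^n\in H$ for all $n\in\N$}\},\\
(H\DP\widehat H) &= \{f\in H \mid f\widehat H\subseteq H\}.
\end{align*}
We call $H$
\begin{itemize}
\item a {\it valuation monoid} if $x\in H$ or $x^{-1}\in H$ for each $x\in\mathsf q(H)$,
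\item {\it primary} if $\mathfrak m\ne\emptyset$ and each non-unit divides a power of every non-unit,
\item {\it strongly primary} if $\mathfrak m\ne\emptyset$ and each $c\in\mathfrak m$ satisfies $\mathfrak m^n\subseteq cH$ for some $n\in\N$. The least such $n$ is written $\mathcal M(c)$.
\end{itemize}
All notions are applied to a domain $R$ through the monoid $R^\bullet=R\setminus\{0\}$. The ring $\widehat R$ and the ideal $(R\DP\widehat R)$ arise from the corresponding objects for $R^\bullet$ by adjoining $0$.

\begin{lemma} \label{basic}
Let $(H,\mathfrak m)$ be a strongly primary monoid and $c\in\mathfrak m$.
\begin{enumerate}
\item Every non-unit is a product of atoms. If it is not divisible by $c$, then each such product has fewer than $\mathcal M(c)$ factors.
\item Every $a\in H$ has the form $a=c^nb$ with $n\in\N_0$, $b\in H$, and $c\nmid b$. In particular, $c^{-1}\notin\widehat H$.
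\item If $x\in\mathsf q(H)$, then $c^nx\in H$ for all large $n$.
\item If $H=R^\bullet$ for a domain $R$, then $1-c$ is a unit.
\end{enumerate}
\end{lemma}

\begin{proof}
1. and 2. Any product of at least $\mathcal M(c)$ non-units is divisible by $c$. A non-unit $a$ is not divisible by $a^2$, so its decompositions into non-units have fewer than $\mathcal M(a^2)$ factors. A longest one consists of atoms, and only finitely many powers of $c$ divide $a$.

3. A denominator of $x$ divides all large powers of $c$.

4. The non-zero element $1-c$ divides some $c^n$ by 3., and it divides $1-c^n$.
\end{proof}

\smallskip
\noindent
{\bf Arithmetical invariants.} Let $H$ be strongly primary. Factorizations into atoms are taken up to order and associates. The set of lengths of the factorizations of $a\in H$ is $\mathsf L(a)$, with $\mathsf L(a)=\{0\}$ for units. For $k\in\N$, put
\[
\Lambda(H)=\sup_{a\in H}\min\mathsf L(a),\qquad
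\rho_k(H)=\sup\{\max\mathsf L(a)\mid a\in H,\ k\in\mathsf L(a)\}.
\]
The {\it elasticity} is $\rho(H)=\sup_k\rho_k(H)/k$. Multiplication by an atom shows that $\rho_k(H)$ increases with $k$.

The {\it distance} of two factorizations is the larger of their lengths after all common atoms have been cancelled. For an atom $u$, let $\mathsf t(u)$ be the least $N\in\N_0\cup\{\infty\}$ such that each factorization of each $a\in uH$ has distance at most $N$ from a factorization of $a$ containing $u$. Then $H$ is {\it locally tame} if all $\mathsf t(u)$ are finite, and {\it globally tame} if they have a common finite bound.

\begin{lemma} \label{bounds}
Let $H$ be a strongly primary monoid and $u\in\mathcal A(H)$. Then
\[
\mathsf t(u)\le\max\{\mathcal M(u),\,1+\Lambda(H)\}\quad\text{and}\quad \mathsf t(u)\le\rho_{\mathcal M(u)}(H).
\]
\end{lemma}

\begin{proof}
Any factorization of a multiple of $u$ has a subproduct $b\in uH$ with at most $\mathcal M(u)$ factors. Replace it by $u$ times a shortest factorization of $u^{-1}b$. The new factorization of $b$ has length at most $1+\Lambda(H)$, and both factorizations of $b$ have length at most $\rho_{\mathcal M(u)}(H)$.
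\end{proof}

\section{On the tameness of strongly primary monoids and domains} \label{3}

The hypothesis $\Lambda(H)=\infty$ enters the two main steps only through the following lemma.

\begin{lemma} \label{square}
Let $(H,\mathfrak m)$ be a strongly primary monoid with $\Lambda(H)=\infty$, and let $c\in\mathfrak m$. Then there is a $d\in cH$ such that, for all $p,q\in H$,
\begin{equation} \label{split}
d^2=pq\quad\Longrightarrow\quad c\mid p\ \text{ or }\ c\mid q.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{basic}.2, every element of $H$ has the form $(c^n)^2b$ with $c^2\nmid b$. If \eqref{split} failed for all $d\in H$, then every element would be a product of three non-multiples of $c^2$, and Lemma \ref{basic}.1 would give $\Lambda(H)<3\mathcal M(c^2)$. So some $d\in H$ satisfies \eqref{split}, and the choice $p=q=d$ shows that $c\mid d$.
\end{proof}

\begin{proposition} \label{valuation}
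Let $(H,\mathfrak m)$ be a strongly primary monoid with $\Lambda(H)=\infty$. Then $\widehat H$ is a primary valuation monoid.
\end{proposition}

\begin{proof}
Let $x\in\mathsf q(H)$, say $x=a/b$ with $a,b\in\mathfrak m$. We claim that
\begin{equation} \label{dichotomy}
x^k\in\mathfrak m\ \text{ for some } k\in\N,\qquad\text{or}\qquad x^{-1}\in\widehat H.
\end{equation}
Suppose that no power of $x$ lies in $\mathfrak m$, and let $d$ satisfy \eqref{split} for $c=ab$. We show by induction on $k\in\N_0$ that $d^2$ has a divisor $p\in H$ of the form $p=b^jx^k$ with $j\in\N_0$. For $k=0$ take $p=1$. Given $k$, choose such a divisor $p$ with $j$ minimal. Then $b\nmid p$: for $j>0$ by minimality, and for $j=0$ because $x^k\notin\mathfrak m$. By \eqref{split}, $ab$ divides $d^2/p$. So $pa=b^{j+1}x^{k+1}$ divides $d^2$, which completes the induction. Now $d^2x^{-k}=b^j(d^2/p)\in H$ for every $k$, and \eqref{dichotomy} follows.

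If $x^k\in\mathfrak m$, then $b^kx^n\in H$ for all $n\in\N$ (reduce $n$ modulo $k$), so $x\in\widehat H$. Thus $\widehat H$ is a valuation monoid by \eqref{dichotomy}. It is not a group by Lemma \ref{basic}.2. If $x,y$ are non-units of $\widehat H$, then a power of $x$ lies in $\mathfrak m$ by \eqref{dichotomy}, and so a power of $x$ lies in $yH$ by Lemma \ref{basic}.3. Hence $\widehat H$ is primary.
\end{proof}

\begin{proposition} \label{conductor}
Let $R$ be a strongly primary domain with $\Lambda(R)=\infty$. Then $(R\DP\widehat R)\ne(0)$.
\end{proposition}

\begin{proof}
Take a non-zero non-unit $c$, choose $d$ as in Lemma \ref{square}, and put $w=cd^2$. We claim that, for all $y$ in the quotient field,
\begin{equation} \label{root}
y^2\in wR\quad\Longrightarrow\quad y\in R.
\end{equation}
Suppose that $y^2\in wR$ and $y\notin R$. Let $n\in\N$ be minimal with $a=c^ny\in R$. Then $c\nmid a$, and $a^2=cd^2r$ for some $r\in R^\bullet$. Hence
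\[
(d-a)(d+a)=d^2(1-cr).
\]
Here $1-cr$ is a unit by Lemma \ref{basic}.4, and $c$ divides neither $d-a$ nor $d+a$ because $c\mid d$. This contradicts \eqref{split} and proves \eqref{root}.

Taking $y=wz$ in \eqref{root}, we see that $wz^2\in R$ implies $wz\in R$. Now let $x\in\widehat R$, and let $e\in R^\bullet$ satisfy $ex^n\in R$ for all $n\in\N$. For large $k$ we have $e\mid c^{2^k}$, so $w(cx)^{2^k}\in R$. Halving the exponent $k$ times gives $wcx\in R$. Thus $0\ne wc\in(R\DP\widehat R)$.
\end{proof}

The rest of the proof of the main theorem is routine.

\begin{theorem}[{cf.\ \cite[Theorem 3.8]{Ge-Ro20}}] \label{main}
Let $(H,\mathfrak m)$ be a strongly primary monoid with conductor $\mathfrak f=(H\DP\widehat H)$, and consider the following conditions.
\begin{enumerate}
\item[(1)] $H$ is globally tame.
\item[(2)] Some element of $H$ is divisible by all atoms.
\item[(3)] $\rho(H)<\infty$.
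\item[(4)] $\rho_k(H)<\infty$ for every $k\in\N$.
\item[(5)] $\Lambda(H)=\infty$.
\item[(6)] $\widehat H$ is a primary valuation monoid.
\item[(7)] $\widehat H$ is a valuation monoid.
\item[(8)] $\mathfrak f\mathfrak m\subseteq u\widehat H$ for every $u\in\mathcal A(H)$.
\item[(9)] $\mathfrak f^2\mathfrak m\subseteq uH$ for every $u\in\mathcal A(H)$.
\end{enumerate}
They are related as follows.
\begin{enumerate}
\item[(a)] We always have $(1)\Leftrightarrow(2)\Rightarrow(3)\Rightarrow\cdots\Rightarrow(9)$. If $\mathfrak f\ne\emptyset$, then {\rm (1)--(9)} are equivalent.
\item[(b)] Let $H=R^\bullet$ for a domain $R$, and add the requirement $(R\DP\widehat R)\ne(0)$ to each of {\rm (6)--(9)}. Then the resulting nine conditions are equivalent.
\end{enumerate}
\end{theorem}

In (b), the products in (8) and (9) may equally be read as products of ideals, since $u\widehat R$ and $uR$ are closed under addition.

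\begin{proof}
(a) $(1)\Rightarrow(2)$ Let $N\in\N$ bound all $\mathsf t(u)$, and fix an atom $v$. Any atom $u$ divides some $v^n$, so $u$ occurs in a factorization of this element at distance at most $N$ from $v\cdot\ldots\cdot v$. Cancelling common atoms shows that $u$ is associated to $v$ or divides $v^m$ for some $m\le N$. In both cases $u\mid v^N$.

$(2)\Rightarrow(1)$ and $(2)\Rightarrow(3)$ Let $e$ be divisible by all atoms, and put $N=\mathcal M(e)$. A product of $k$ atoms divides $e^k$, whereas a product of more than $kN$ atoms lies in $e^k\mathfrak m$. Thus $\rho_k(H)\le kN$ for all $k$, that is, $\rho(H)\le N$. Every atom $u$ has $\mathcal M(u)\le N$, so $\mathsf t(u)\le N^2$ by Lemma \ref{bounds}.

$(3)\Rightarrow(4)$ We have $\rho_k(H)\le k\rho(H)$.

$(4)\Rightarrow(5)$ If $k=\Lambda(H)$ is finite, then every power $u^n$ of an atom has a factorization of length at most $k$. Hence $\rho_k(H)\ge n$ for all $n$.

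$(5)\Rightarrow(6)$ is Proposition \ref{valuation}, and $(6)\Rightarrow(7)$ is trivial.

$(7)\Rightarrow(8)$ Suppose that $fa\notin u\widehat H$, where $f\in\mathfrak f$, $a\in\mathfrak m$, and $u\in\mathcal A(H)$. Then $u=a(fy)$ for a non-unit $y$ of $\widehat H$. The element $fy$ lies in $H$ and is not invertible even in $\widehat H$. This is impossible, since $u$ is an atom.

$(8)\Rightarrow(9)$ We have $\mathfrak f^2\mathfrak m\subseteq u\mathfrak f\widehat H\subseteq uH$.

Finally, if $\mathfrak f\ne\emptyset$, then $\mathfrak f^2\mathfrak m\ne\emptyset$, so (9) implies (2).

(b) Each of (1)--(5) implies $(R\DP\widehat R)\ne(0)$, by (a) and Proposition \ref{conductor}. The other four conditions include this requirement. So if one of the nine holds, then all hold by (a).
\end{proof}

\begin{theorem}[{cf.\ \cite[Theorem 3.9]{Ge-Ro20}}] \label{tame}
Let $H$ be a strongly primary monoid and $R$ a strongly primary domain.
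\begin{enumerate}
\item For $\Lambda(H)<\infty$, the monoid $H$ is locally tame and fails to be globally tame.
\item For $(H\DP\widehat H)\ne\emptyset$, the monoid $H$ is locally tame, and it is globally tame precisely when $\Lambda(H)=\infty$.
\item The domain $R$ is locally tame, and it is globally tame precisely when $\Lambda(R)=\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Item 1 follows from Lemma \ref{bounds} and the implication $(1)\Rightarrow(5)$ of Theorem \ref{main}. In items 2 and 3, apply item 1 if $\Lambda$ is finite. Otherwise Theorem \ref{main} gives global, and hence local, tameness.
\end{proof}

By \cite[Proposition 2.10.7]{Ge-HK06}, one-dimensional local Mori domains are strongly primary. So we recover the answer to Problem 38 in \cite{C-F-F-G14}.

\begin{corollary}
All one-dimensional local Mori domains are locally tame, and the globally tame ones are those with $\Lambda=\infty$. \qed
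\end{corollary}

\begin{remark} \label{compare}
1. Several ingredients come from \cite{Ge-Ro20}. Lemma \ref{square} isolates the reduction to even powers of $c$ made there in Lemma 3.5 and at the end of the proof of Theorem 3.7. That proof already uses addition to split a square, in the form $c^{2n}=\big(c^n(1-y)\big)\big(c^n/(1-y)\big)$. Dividing an element by successive powers of $x$, and multiplying $x^k$ by a minimal power of a non-unit, occur in the proofs of their Lemmas 3.5.3 and 3.6.3, respectively. The routine implications in Theorems \ref{main} and \ref{tame} follow their paper, with direct arguments in place of citations.

\smallskip
2. The proof of the valuation property in \cite{Ge-Ro20} compares the least exponents $n$ with $c^nx^k\in H$ and with $c^nx^k\in\widehat H$, and does the same for $x^{-1}$. It shows that these sequences have bounded gaps and tend to infinity. This uses that $\widehat H$ is root-closed and, given a non-empty conductor, completely integrally closed. That $\widehat H$ is primary needs a separate argument. The single induction in Proposition \ref{valuation} replaces all of this. Their theorem on the conductor first needs that all large powers of a non-unit of $\widehat R$ lie in $R$. It then constructs $y$ by two successive extremal choices and inverts $1-y$ by a geometric sum. Proposition \ref{conductor} replaces this by \eqref{root} and needs no prior information on $\widehat R$.

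\smallskip
3. The noetherian case explains the shape of the argument. There, finite elasticity is equivalent to the completion being a domain (\cite[Theorem 2.12]{An-An92}), and by a classical theorem of Krull the conductor is non-zero if the completion is reduced. Statements \eqref{split} and \eqref{root} are elementwise substitutes for the absence of zero-divisors and of nilpotents in the completion. The passage from squares to $2^k$-th powers is the familiar device for comparing the norm of a Banach algebra with its spectral radius.
\end{remark}

We close with the misprint mentioned in Section \ref{1}.

\begin{example} \label{misprint}
In the arXiv version of \cite[Theorem 3.8]{Ge-Ro20}, condition (9) is stated with $\mathfrak f\mathfrak m^2$, while the proof given there yields $\mathfrak f^2\mathfrak m$, as above. Only the latter form is correct. Indeed, let $K$ be a field and $R=K[[X^2,X^5]]$. This one-dimensional local noetherian domain has $\widehat R=K[[X]]$ and conductor $X^4K[[X]]$, so it satisfies all conditions of Theorem \ref{main}. But the atom $X^5$ does not divide $X^8=X^4X^2X^2\in\mathfrak f\mathfrak m^2$, because $X^3\notin R$.
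\end{example}

\end{document}
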